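\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ls}{\lesssim}

\title{Validity of the Prandtl expansion without structural assumptions:\\ the threshold for anisotropic viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We justify the Prandtl expansion in $L^\infty$ for the 2D Navier--Stokes equations with vertical viscosity $\nu$ and horizontal viscosity $\mu$, both tending to zero. The Euler flow and the boundary layer have arbitrary Gevrey data, with no monotonicity, concavity or spectral condition. Gevrey $2$ regularity, which is optimal for the Prandtl equation itself, suffices if $\mu\gtrsim\nu^{3/8}$. More generally, Gevrey $\gamma\in(1,2]$ suffices if $\mu\gtrsim\nu^{(2\gamma-1)/(6\gamma-4)}$. Below these thresholds, a long wave instability rules out uniform estimates for the linearized equations.
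\end{abstract}

\section{Introduction}

We study the small viscosity limit of
\begin{equation}\label{NS}
\pa_t\bu+\bu\cdot\nabla\bu+\nabla p=\mu\,\pa_x^2\bu+\nu\,\pa_z^2\bu,\qquad \nabla\cdot\bu=0,\qquad \bu|_{z=0}=0,
\end{equation}
for $(x,z)\in\T\times\R_+$, with $\bu\to(U_\infty,0)$ as $z\to\infty$. When $\mu,\nu\to0$, Prandtl's theory predicts
\begin{equation}\label{exp}
\bu(t,x,z)\approx\bu^E(t,x,z)+\big((U^P-U^E)(t,x,z/\sqrt\nu),\,0\big).
\end{equation}
Here $\bu^E$ solves the Euler equations, $U^E=u_1^E|_{z=0}$, and $U^P(t,x,y)$ solves
\begin{equation}\label{Pr}
\begin{gathered}
\pa_tU^P+U^P\pa_xU^P+V^P\pa_yU^P-\pa_y^2U^P=\pa_tU^E+U^E\pa_xU^E,\qquad V^P=-\int_0^y\pa_xU^P,\\
U^P|_{y=0}=0,\qquad \lim_{y\to\infty}U^P=U^E .
\end{gathered}
\end{equation}
The limit does not depend on the ratio $\mu/\nu$. The case $\mu=\nu$ is the classical one, while $\mu\gg\nu$ is the usual regime for eddy viscosities in geophysics.

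Dietert and G\'erard-Varet \cite{DG} proved that \eqref{Pr} is well-posed for Gevrey $2$ data of any shape, and Li, Masmoudi and Yang \cite{LMY} extended this to three dimensions. The index $2$ matches the linear instability of G\'erard-Varet and Dormy \cite{GD}, whose growth rate at frequency $k$ is $\sqrt k$.

Much less is known about \eqref{exp}. For $\mu=\nu$, it holds for analytic data, by Sammartino and Caflisch \cite{SC}, and analyticity is only needed near the wall \cite{Mae,KNVW}. For general layers analyticity cannot be dropped, because of the Rayleigh instability \cite{Gr,GN}. For concave layers, G\'erard-Varet, Maekawa and Masmoudi proved stability in Gevrey $3/2$ \cite{GMM1,GMM2}; see also \cite{CWZ}.

For $\mu\gg\nu$, Masmoudi \cite{Mas} proved convergence to the Euler flow in $L^2$, a norm that does not see the layer. The layer has been described when $\mu$ is fixed \cite{LW,Tao,CWaZ}, in which case it solves a fully parabolic equation instead of \eqref{Pr}. It has also been described for plane parallel and pipe parallel flows \cite{GaMaMo}. To our knowledge, \eqref{Pr} has not been derived from \eqref{NS} for general non-analytic layers in any regime of $(\mu,\nu)$.

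We give such a derivation, and we find how the required regularity depends on the viscosities. For $\mu=\nu^\vartheta$, the expansion holds for all data in the Gevrey class
\[
\gamma=2\quad\text{if }\ 0<\vartheta\le\tfrac38,\qquad\qquad
\gamma=\frac{4\vartheta-1}{6\vartheta-2}\quad\text{if }\ \tfrac38\le\vartheta<\tfrac12 .
\]
This curve joins the class of \cite{DG} to the analytic class of \cite{SC}. The exponent $3/8$ is set by long Kelvin--Helmholtz waves, whose frequencies lie far below those of the usual Rayleigh modes.

\section{Result}

Set $\eps=\sqrt\nu$ and $y=z/\eps$. We use the commuting vector fields $X=(\pa_x,Z)$, where $Z=y\pa_y=z\pa_z$. For a Banach space $B$ of functions of the normal variable, let
\begin{equation}\label{norm}
\|f\|_{\gamma,\tau,B}^2=\sum_{I\in\mathbb N^2}\sum_{k\in\mathbb Z}M_{|I|}^2\,\big\|\widehat{X^If}(k)\big\|_B^2,\qquad M_j=\frac{\tau^{j+1}}{(j!)^\gamma}.
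\end{equation}
The hat denotes Fourier coefficients in $x$. Let $B_0=L^2((1+z)^2\dd z)$.

We describe a velocity field by a layer $b(x,y)$, vanishing as $y\to\infty$, and an outer vorticity $\vp(x,z)$. The field $\bu[b,\vp]$ is divergence free, is tangent to the wall, tends to $(U_\infty,0)$, and satisfies
\[
\pa_zu_1-\pa_xu_2=\pa_z\big[b(x,z/\eps)\big]+\vp .
\]
Given $\tau_\init>0$, initial data are measured by
\[
|(b,\vp)|=\|\pa_yb\|_{\gamma,\tau_\init,L^2(\ee^{2\tau_\init y}\dd y)}+\|\pa_y^2b\|_{\gamma,\tau_\init,L^\infty}+\|(\vp,\pa_z\vp)\|_{\gamma,\tau_\init,B_0}.
\]
Finally, let
\[
\mu_\gamma(\nu)=\nu^{\frac{2\gamma-1}{6\gamma-4}},\qquad\text{so that}\qquad \mu_2(\nu)=\nu^{3/8}.
\]

\begin{thm}\label{main}
Let $1<\gamma\le2$. Let $\mu=\mu(\nu)\to0$ as $\nu\to0$, with $\liminf\mu/\mu_\gamma>0$. Let $|(b^0_\init,\vp^0_\init)|<\infty$. Consider initial velocities $\bu[b^\nu_\init,\vp^\nu_\init]$ that vanish on the wall and satisfy
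\[
\delta_\nu:=|(b^\nu_\init-b^0_\init,\vp^\nu_\init-\vp^0_\init)|\to0 .
\]
Then there are $T,C>0$, an Euler solution $\bu^E$ on $[0,T]$ with initial vorticity $\vp_\init^0$, and a solution $U^P$ of \eqref{Pr} with $(U^P-U^E)|_{t=0}=b^0_\init$, such that for small $\nu$ the solution of \eqref{NS} satisfies
\[
\sup_{0\le t\le T}\Big\|\bu-\bu^E-\big((U^P-U^E)(t,x,z/\sqrt\nu),0\big)\Big\|_{L^\infty}\le C(\mu+\delta_\nu)^{1/2}.
\]
Moreover $\bu=\bu[b,\vp]$, and for some $\tau>0$ the norms $\|\pa_yb\|_{\gamma,\tau,L^2(\ee^{\tau y}\dd y)}$ and $\|(\vp,\pa_z\vp)\|_{\gamma,\tau,B_0}$ are bounded on $[0,T]$, uniformly in $\nu$.
\end{thm}

\begin{thm}\label{sharp}
Let $U(y)$ be smooth, with $U=0$ on $[0,1]$, $U'>0$ on $(1,2)$ and $U=1$ on $[2,\infty)$. Let $k=k(\nu)$ be integers with $\nu^{-1/4}\ll k\ll\nu^{-1/2}$. For small $\nu$, the linearization of \eqref{NS} around $(U(z/\sqrt\nu),0)$ has a nonzero solution $\ee^{\xi t+\ii kx}\hat\bu(z)$, decaying in $z$, with
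\[
\xi=(1+o(1))\,\nu^{1/4}k^{3/2}-\mu k^2 .
\]
If $1<\gamma\le2$ and $\mu/\mu_\gamma\to0$, one can choose $k$ such that $\Re\xi/k^{1/\gamma}\to\infty$.
\end{thm}

\textbf{Remarks.}
\begin{itemize}
\item The data in Theorem \ref{main} may be large. The layer may have reverse flow, inflection points and degenerate critical points. The perturbation $\delta_\nu$ may tend to zero arbitrarily slowly.
\item With $b_\init=0$, the theorem covers every compactly supported, divergence free Gevrey $\gamma$ velocity that vanishes on the wall. More generally, every pair with $b^0_\init|_{y=0}=-U^E|_{t=0}$ is allowed. Indeed, in the notation of Section \ref{split}, adding $\frac{1+2\alpha}{1+\alpha}\Theta\,(Ab^0_\init)|_{y=0}$ to $b_\init^0$ enforces the no-slip condition. This gives $\delta_\nu=O(\eps)$ after decreasing $\tau_\init$.
\item Theorem \ref{sharp} shows that below the threshold the linearized flow loses any Gevrey radius in a time $o(1)$. This is optimality in the linear sense, around a frozen profile. We do not prove nonlinear failure of \eqref{exp} in that range.
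\item We obtain nothing new for $\mu=\nu$. In particular, we do not settle the inviscid limit in $L^2$ for general smooth data in that case.
\end{itemize}

\textbf{Outline of the strategy.}
Consider one Fourier mode around a shear layer $U(t,y)$ that solves the heat equation. Let $P=\pa_t+\ii kU-\pa_y^2+\mu k^2$. Following \cite{DG}, write the stream function as $P\int_0^yH$. The tangential momentum equation becomes
\[
P^2H=2\ii kU''H-\ii kp .
\]
In the Prandtl model $p=0$, which gives the growth rate $\sqrt k$. In \eqref{NS} the layer displaces the outer flow, and this returns a pressure of size $\eps k^2H$. One therefore expects a growth rate of at most
\[
C\big(k^{1/2}+\eps^{1/2}k^{3/2}\big)-\mu k^2 .
\]
This is $O(k^{1/\gamma})$ for all $k$ exactly when $\mu\gtrsim\mu_\gamma$.

We prove this bound for the nonlinear equations, without building an approximate solution. We split \eqref{NS} exactly into an equation of Prandtl type and one of Euler type. The main task is to show that each coupling term costs no more than the rate above. Our auxiliary unknowns are modelled on the version of the cancellation of \cite{DG} given in \cite{LMY}. A splitting of the vorticity was used in \cite{Mae}, conormal Gevrey norms in \cite{GMM2}, and a radius depending on the solution in \cite{Ch}.

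Section \ref{prelim} contains the Gevrey calculus and the splitting. Sections \ref{lin} and \ref{nonlin} contain the linear and nonlinear estimates, which are closed in Section \ref{apriori}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{conv} and \ref{opt}.

\section{Preliminaries}\label{prelim}

Subscripts $x,y,z$ denote derivatives. The spaces $L^p$ refer to $\dd y$ unless stated otherwise, so that $\|f\|_{L^2}=\eps^{-1/2}\|f\|_{L^2(\dd z)}$. Implicit constants are independent of $\nu$. Note that $\eps/\mu\to0$, because $\gamma>1$.

\subsection{Gevrey calculus}

Fix radii
\[
2^{1-\gamma}\tau_0<\tau_*<\tau_1<\tau_0<\tau_\init ,
\]
with $\tau_0$ small as required in Lemma \ref{energy}. The current radius $\tau$ lies in $[\tau_1,\tau_0]$. With $j=|I|$, set
\[
\sigma=1/\gamma,\qquad\ka=1+|k|,\qquad \La=(j+1)^\gamma+\ka,\qquad K=\ka+\La^{1/2}.
\]
A weight $c(j,k)>0$ is \emph{moderate} if $c(j,k)\ls c(j',k')\La(|j-j'|,k-k')^{r}$ for some $r$ independent of $\nu$. Sums, products, powers and positive multiples of moderate weights are moderate, and all weights below are of this kind.

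We write $\|f\|_{c,B}$ for \eqref{norm} with $M_j$ replaced by $c(j,k)M_j$. When $B$ is a Hilbert space, $\langle\cdot,\cdot\rangle_c$ is the corresponding scalar product. For functions of $x$ alone, $B=\mathbb C$. The \emph{low norm} is
\[
[f]_B=\|f\|_{\gamma,\tau_*,B}.
\]

\begin{lemma}\label{calc}
Let $c$ be moderate.
\begin{enumerate}
\item[(a)] One has $\|Xf\|_{c,B}+\|f\|_{c\La,B}\ls\|f\|_{c(j+1)^\gamma,B}$ and $\|f\|_{c\La^{\sigma/2},B}\ls\|f\|_{c(j+1)^{1/2},B}$. For fixed $I$ and $r$, $[X^If]_B\ls\|f\|_{\La^{-r},B}$. If $g=g(x)$, then $\|g\|_{cK^{1/2}}\ls\|g\|_{c\ka^{1/2}}$.
\item[(b)] Let $S$ act on the mode $k$ by $S_k:B\to B'$, and let $\Delta_sf(y)=f(\ee^sy)$. Assume that $\Delta_sS_k\Delta_{-s}$ extends holomorphically to a fixed disc $|s|<s_0$, with norm at most $\varsigma(k)$. Then $\|Sf\|_{c,B'}\ls\|f\|_{c\varsigma,B}$.
\item[(c)] If the pointwise product maps $F\times G$ and $F'\times G'$ continuously into $B$, then
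\[
\|fg\|_{c,B}\ls\|f\|_{c,F}[g]_{G}+[f]_{F'}\|g\|_{c,G'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows by shifting the index, since $M_j=\tau^{-1}(j+1)^\gamma M_{j+1}$. The second follows from $\La^{\sigma/2}\le(j+1)^{1/2}+\La(j+1)^{1/2-\gamma}$, and the third from $\tau_*<\tau_1$. For $g=g(x)$ the shift can be reversed, giving $\|g\|_{c(j+1)^\gamma}\ls\|g\|_{c\ka}$. We conclude with $K^{1/2}\ls\ka^{1/2}+(j+1)^\gamma\ka^{-1/2}$.

(b) By Cauchy's estimate, the $i$-th commutator $\operatorname{ad}_Z^iS_k$ has norm at most $i!\,s_0^{-i}\varsigma(k)$. We use $Z^lS=\sum_i\binom li(\operatorname{ad}_Z^iS)Z^{l-i}$ and
\begin{equation}\label{binom}
\binom li\frac{M_j}{M_{j-i}}\le\frac{\tau^i}{(i!)^\gamma}\qquad(i\le l\le j).
\end{equation}
The sum over $i$ converges because $\gamma>1$.

(c) In the Leibniz formula, let $j'\le j/2$ be the number of derivatives on one factor. The coefficient is at most
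\[
\binom j{j'}\frac{M_j}{M_{j'}M_{j-j'}}=\frac1\tau\binom j{j'}^{1-\gamma}\ls2^{(1-\gamma)j'} .
\]
We move $c$ to the other factor, at the cost of a power of $\La$ on the first. Then we apply Young's inequality on $\mathbb N^2\times\mathbb Z$. The resulting $\ell^1$ norm is bounded by the low norm, since $2^{1-\gamma}\tau_0<\tau_*$.
\end{proof}

Part (b) applies to $\int_0^y$, to $\int_y^\infty$, and to multiplication by powers of $y$, $1+y$ or $1+z$. It also applies to the exponential kernels below, because a dilation only multiplies their rate by $\ee^s$. Hence the usual bounds for these operators hold in Gevrey norms, and we use this without further comment.

Let $\rho(t)=\rho_0(1-\beta t)$, where $\rho_0=\min(\tau_\init,1)/4$ and $\beta\ge1$ is chosen later. We always assume $t\le1/(2\beta)$, and we set
\[
B_1=L^2(\ee^{2\rho y}\dd y),\qquad B_2=L^2(\ee^{4\rho y}\dd y),\qquad B_2^\infty=\ee^{-2\rho y}L^\infty .
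\]

\subsection{Splitting and auxiliary unknowns}\label{split}

Let $\alpha=\eps|k|$, also viewed as a Fourier multiplier. Define
\[
\widehat{Ab}(k,y)=\frac\alpha2\int_0^\infty\big(\ee^{-\alpha|y-y'|}+\ee^{-\alpha(y+y')}\big)\hat b(k,y')\,\dd y' .
\]
For $k\ne0$ this is $\alpha^2(\alpha^2-\pa_y^2)^{-1}$ with the Neumann condition. Write $\bu[b,\vp]=(u,\eps v)$ and $\bu[0,\vp]=\bu^O$. The Biot--Savart law reads
\begin{equation}\label{BS}
u=b+w,\qquad w=u_1^O-Ab,\qquad v=-\int_0^yu_x,\qquad w_z=\vp+\eps v_x .
\end{equation}
For each mode, the explicit kernels give
\begin{equation}\label{kern}
\begin{gathered}
\|A\|_{L^p\to L^p}\ls1,\qquad\|A\|_{L^1\to L^\infty}+\|\pa_yA\|_{L^2\to L^2}\ls\alpha,\qquad\|A\|_{L^2\to L^\infty}\ls\alpha^{1/2},\\
\ka^{1/2}\|\hat\bu^O\|_{L^\infty}+\|\pa_z\hat u_1^O\|_{L^2(\dd z)}\ls\|\hat\vp\|_{B_0}+|U_\infty|1_{k=0}.
\end{gathered}
\end{equation}
From now on the constant $U_\infty$ is counted as an extra component of $\vp$ in all norms. It satisfies the energy inequality of Lemma \ref{energy} trivially.

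Set $\om=b_y$ and $P=\pa_t+u\pa_x+v\pa_y-\pa_y^2-\mu\pa_x^2$. We solve
\begin{equation}\label{sys}
P\om=-\eps b\vp_x,\qquad (P-b\pa_x)\vp=0,\qquad u|_{y=0}=0,\qquad\vp_z|_{z=0}=0 .
\end{equation}
Then $P(\om+\eps\vp)=0$. This is the vorticity equation, so $\bu[b,\vp]$ solves \eqref{NS}. The derivative $n=\vp_z$ satisfies
\begin{equation}\label{neq}
(P-b\pa_x)n=-w_z\vp_x+u_xn,\qquad n|_{z=0}=0 .
\end{equation}
Since $[\pa_y,P]=u_y\pa_x-u_x\pa_y$, integrating the equation for $\om$ gives
\begin{equation}\label{beq}
Pb=N=N_1+N_2,\qquad N_1=-w_xb,\qquad N_2=-\int_y^\infty\big((w_yb)_x-\eps b\vp_x\big).
\end{equation}

At the wall $b=-W$, where $W=w|_{y=0}$. We set
\[
\Gamma=(\pa_t-\mu\pa_x^2)W,\qquad \Theta g=\ee^{-(1+\alpha)y}g,\qquad\ell=\Theta W .
\]
Evaluating \eqref{beq} at the wall yields
\begin{equation}\label{neum}
\om_y|_{y=0}=-\Gamma-N|_{y=0}.
\end{equation}

The auxiliary unknowns $H$ and $\lambda$ are defined by
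\begin{equation}\label{Hdef}
PH=\lambda_x,\qquad\lambda=b_x+\ell_x-\om\chi,\qquad\chi=\int_0^yH,\qquad H_y|_{y=0}=0,\quad H|_{t=0}=0 .
\end{equation}
This is a linear parabolic problem for $H$, and $\lambda|_{y=0}=0$. Since $P\chi$ vanishes at the wall,
\[
P\chi=\int_0^y(\lambda_x+u_y\chi_x-u_xH)=\int_0^y\big(b_{xx}+\ell_{xx}+w_y\chi_x-w_xH\big)-b_x\chi .
\]
On the other hand, $Pb_x=N_x-u_xb_x+\om\int_0^y(b_{xx}+w_{xx})$. The term $\om\int_0^yb_{xx}$ therefore cancels in the equation for $\lambda$:
\begin{equation}\label{leq}
P\lambda=2\om_yH+\om b_x\chi+\Theta\Gamma_x+\mathcal F,
\end{equation}
where
\begin{align*}
\mathcal F={}&N_x-u_xb_x-(1+\alpha)^2\ell_x+u\ell_{xx}+v\ell_{xy}\\
&+\om\int_0^y\big(w_{xx}-\ell_{xx}-w_y\chi_x+w_xH\big)+\eps b\vp_x\chi+2\mu\om_x\chi_x .
\end{align*}

\section{Linear estimates}\label{lin}

We call a moderate weight \emph{admissible} if it is a function of $(j,\ka)$ with $|\pa_\ka c|\ls c/K$. We will use finitely many such weights.

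\begin{lemma}\label{energy}
Let $c$ be admissible, let $c'$ be moderate, and let $B\in\{B_0,B_1,B_2\}$. Let
\[
Q=\pa_t+\tilde u\pa_x+\tilde v\pa_y-\pa_y^2-\mu\pa_x^2,\qquad[\tilde u]_{L^\infty}+[\tilde v/y]_{L^\infty}\le C_0 .
\]
Assume $\tau'=-\beta(1+\theta)\tau$ with $\theta(t)\ge0$. Let $\tau_0$ be small depending on $c$, and let $\beta$ be large depending also on $C_0$ and the radii. Then, for $h\in\{y,\,1+y,\,1/\eps\}$,
\begin{multline*}
\frac{\dd}{\dd t}\|f\|_{c,B}^2+c_0\beta(1+\theta)\|f\|_{c\La^{\sigma/2},B}^2+\mu\|f\|_{c\ka,B}^2+\|f_y\|_{c,B}^2\\
\le2|\langle Qf,f\rangle_c|+2\big|\langle f_y|_{y=0},f|_{y=0}\rangle_c\big|+C\,\mathcal R\,\|f\|_{cc',B},
\end{multline*}
where $c_0,C>0$ do not depend on $\beta$, and
\[
\mathcal R=\|\tilde u\|_{c/c',L^\infty}[f_x]_B+\|\tilde v/h\|_{c/c',L^\infty}[hf_y]_B .
\]
The diffusion terms may be dropped from $Q$, together with the terms that they produce.
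\end{lemma}

\begin{proof}
We compute $\langle Qf,f\rangle_c$. The time derivative of $M_j$ gives $\beta(1+\theta)\|f\|_{c(j+1)^{1/2},B}^2$. By Lemma \ref{calc}(a), this controls the second term on the left. The horizontal diffusion gives the third term, up to $O(\|f\|_{c,B}^2)$.

\emph{Vertical diffusion.} We have $Z^l\pa_y^2=\pa_y(Z-1)^l\pa_y$ and $\pa_yZ^l=(Z+1)^l\pa_y$. By \eqref{binom}, replacing $Z^l$ by $(Z\pm1)^l$ changes the sequence $(X^If_y)_I$ by $O(\tau_0)\|f_y\|_{c,B}$. After integration by parts, we thus obtain at least $\frac34\|f_y\|_{c,B}^2$. The weight of $B$ adds $O(\|f_y\|_{c,B}\|f\|_{c,B})$. Only the terms with $l=0$ contribute at the wall.

\emph{Transport.} Write it as $\mathbf a\cdot X$ with $\mathbf a=(\tilde u,\tilde v/y)$, and let $j'$ derivatives fall on $\mathbf a$.

If $j'=0$, we first commute $\mathbf a$ with the multiplier $c(j,\cdot)$. Admissibility gives
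\[
|c(j,k)-c(j,k')|\ls(j+1)^{-\gamma/2}c(j,k')(1+|k-k'|)^r .
\]
Since $X$ costs $(j+1)^\gamma$ and $\gamma\le2$, the commutator contributes $O(\|f\|_{c(j+1)^{1/2},B}^2)$. In the remaining term we integrate by parts. This gives $O(\|f\|_{c,B}^2)$ and, for $B_1$ and $B_2$, a term with the extra factor $O(\rho y)$. The latter is absorbed by the time derivative of the exponential weight.

If $1\le j'\le j/2$, then $\binom j{j'}\ge(j/j')2^{j'-1}$. So the proof of Lemma \ref{calc}(c) gains a factor $(j+1)^{1-\gamma}$, and the contribution is again $O(\|f\|_{c(j+1)^{1/2},B}^2)$.

If $j'>j/2$, the same proof gives $C\mathcal R\|f\|_{cc',B}$, once we put the weight $y/h$ on $\tilde v/y$ and $h/y$ on $Zf$. All the other errors are absorbed for large $\beta$.
\end{proof}

The term $\om_yH$ in \eqref{leq} requires a bound on $\om_y$ in $L^\infty$. We will take it from the next lemma, which needs no compatibility condition.

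\begin{lemma}\label{heat}
Let $(\pa_t-\pa_y^2-\mu\pa_x^2)f=F$ and $f_y|_{y=0}=g$ on $[0,T]$, with $T\le1$. Then
\[
\int_0^T[f_y]_{L^\infty}^2\,\dd t\ls[f_y|_{t=0}]_{L^\infty}^2+\int_0^T\big([F]_{L^2}^2+[g]^2\big)\dd t .
\]
\end{lemma}

\begin{proof}
We use Duhamel's formula for each mode, where the factor $\ee^{-\mu k^2t}\le1$ is harmless. The Dirichlet heat semigroup is bounded on $L^\infty$. The $y$-derivative of the Neumann semigroup maps $L^2$ to $L^\infty$ with norm $O(t^{-3/4})$, which is integrable.

The boundary term is the time convolution of $\hat g$ with $y(4\pi t^3)^{-1/2}\ee^{-y^2/4t}$. This kernel equals $y^{-2}\phi(t/y^2)$, where $\phi$ has a decreasing integrable majorant. So the supremum in $y$ is bounded by the Hardy--Littlewood maximal function of $\hat g$, which is controlled in $L^2_t$.

These bounds persist when $y$ is replaced by $\ee^sy$ with $|s|$ small. We conclude by Lemma \ref{calc}(b), applied at the radius $\tau_*$.
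\end{proof}

\section{Nonlinear estimates}\label{nonlin}

Define the weights
\[
a=1+\Big(\frac K{1+\eps K^2}\Big)^{1/2},\qquad\bar a=\frac{K^2}{\La^{1/2}},\qquad q=\eps^{1/2}+\eps\ka,\qquad
m=\La^{1/2}+\eps^{1/2}\ka^{3/2}+(\eps+\mu^{3/2})\ka^2 .
\]
The weight $m$ plays the role of the growth rate. Each unknown $f$ has an admissible weight $c_f$ and a space $B_f$:
\[
\begin{array}{c|ccccc}
f&H&\lambda&\om&\vp&n\\\hline
c_f&1&a&K^{1/2}&\bar a&1\\
B_f&B_1&B_1&B_2&B_0&B_0
\end{array}
\]
We omit $B_f$ from the norms of these five functions, and set
\[
E_c^2=\sum_f\|f\|_{cc_f}^2,\qquad D^2=\sum_f\|f_y\|_{c_f,B_f}^2,\qquad\theta=[\om_y]_{L^\infty}+\sum_f[f_y]_{B_f}.
\]

\begin{lemma}\label{weights}
One has $1\le a\ls K^{1/2}\ls\La^{1/2}$ and $\bar a\ge K$. Moreover,
\begin{gather}
\ka/a+a(1+\mu\ka+\ka q)+a\ka^{3/2}/\bar a+\eps\bar a\ls m,\label{w1}\\
\eps a\ka^2K^{-1/2}+\ka^{1/2}q\ls m^{3/4},\qquad\eps\ka\le m^{1/2}.\label{w2}
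\end{gather}
For each $\delta>0$ there is $C_\delta$ such that, for small $\nu$,
\begin{equation}\label{w3}
m\le\delta\mu\ka^2+C_\delta\La^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality and $K^{1/2}\le\ka^{1/2}+\La^{1/4}$ give $(\eps^{1/2}+\mu)\ka K^{1/2}\ls m$. Then \eqref{w1} follows from
\[
\frac\ka a\le\ka^{1/2}+\eps^{1/2}\ka K^{1/2},\qquad\eps a\ka^2\le\eps\ka^2+\frac{\eps^{1/2}\ka^2}{K^{1/2}},\qquad\frac{a\ka^{3/2}}{\bar a}\ls\La^{1/2},\qquad\bar a\ls\ka^2+\La^{1/2}.
\]
The first expression in \eqref{w2} is $O(\eps\ka^{3/2}+\eps^{1/2}\ka)$, and $m\ge\max(1,\eps\ka^2)$. This proves \eqref{w2}.

For \eqref{w3}, let $k_0=\eps^{-1/(3-2\sigma)}$. Then
\begin{equation}\label{k0}
\eps^{1/2}k_0^{3/2}=k_0^\sigma=\mu_\gamma k_0^2 .
\end{equation}
Apply $s^{3/2}\le\delta s^2+C_\delta s^\sigma$ with $s=\ka/k_0$, and use $\mu_\gamma\ls\mu$ and $\eps+\mu^{3/2}=o(\mu)$.
\end{proof}

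Fix $L\ge1$, independent of $\nu$, such that $E_1\le L$ at $t=0$ and $\tau=\tau_0$. This is possible because $\tau_0<\tau_\init$. In the rest of this section we assume
\begin{equation}\label{boot}
E_1\le2L,\qquad\tau\ge\tau_1 .
\end{equation}
Constants may depend on $L$, but not on $\beta$.

\begin{lemma}\label{vel}
For every moderate $c$,
\begin{gather}
\|b\|_{c,B_2\cap B_2^\infty}\ls\|\om\|_c,\qquad\|\chi\|_{c,L^\infty}\ls\|H\|_c,\label{v1}\\
\|b\|_{c\ka,B_1}+\|\ell_x\|_{c,B_1}+\|u\|_{c,L^\infty}+\|v/(1+y)\|_{c,L^\infty}\ls E_c,\label{v2}\\
\|(w,\eps v)\|_{c,L^\infty}\ls\|\vp\|_{c\ka^{-1/2}}+\eps E_c,\qquad\|w_y\|_{c,L^2}\ls\eps^{1/2}\|\vp\|_c+\eps E_c .\label{v3}
\end{gather}
In particular, the following quantities, and any fixed number of their $X$-derivatives, have bounded low norms:
\begin{equation}\label{low}
f\in B_f,\quad b\in B_2\cap B_2^\infty,\quad\eps^{-1/2}w_y\in L^2,\quad\chi,\ u,\ w,\ v/y,\ \eps v,\ (1+z)\vp,\ w_z\in L^\infty .
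\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{v1} follow by integration. Let $\tilde b=b+\ell$. Since $\tilde b_x=\lambda+\om\chi$, Lemma \ref{calc}(c) gives $\|\tilde b_x\|_{c,B_1}\ls E_c$.

Next, $(A\ell)|_{y=0}=\frac\alpha{1+2\alpha}W$. Hence \eqref{BS} yields
\[
W=\frac{1+2\alpha}{1+\alpha}\big(u_1^O-A\tilde b\big)\big|_{y=0}.
\]
The norm of $\Theta:\mathbb C\to B_1$ is $O((1+\alpha)^{-1/2})$. This compensates the norm of $A:L^2\to L^\infty$, so
\[
\|\ell_x\|_{c,B_1}\ls\|\vp\|_{c\ka^{1/2}}+\|\tilde b_x\|_{c,B_1}\ls E_c .
\]
Therefore $\|b_x\|_{c,B_1}\ls E_c$. The rest of \eqref{v2} and \eqref{v3} follows from \eqref{BS} and \eqref{kern}, since $\alpha|\hat b|=\eps|\widehat{b_x}|$.

For \eqref{low} we use Lemma \ref{calc}(a). Note that $v/y$ is an average of $-u_x$, that $(1+z)\vp$ is bounded by the Sobolev inequality in $z$, and that $w_z=\vp+\eps v_x$.
\end{proof}

The action of the outer flow on the layer is measured by
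\[
R_c=\|\vp\|_{c\ka^{1/2}}+E_{cq}.
\]

\begin{lemma}\label{gam}
For every moderate $c$,
\begin{gather}
\|w_x\|_{c,L^\infty}+\|w_y\|_{c\ka,L^2}+\|N_2\|_{c,B_1\cap L^\infty}\ls R_c,\label{g1}\\
\|N_1\|_{c,B}\ls R_c+\|b\|_{c,B}\qquad(B=B_1\text{ or }L^\infty),\label{g2}\\
\|\Gamma\|_c\ls R_c+\|\om\|_{c\eps\ka,L^\infty}.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $w$ follow from \eqref{v3} and $\bar a\ge\ka$, and they imply \eqref{g2}.

The operator $\int_y^\infty$ maps $L^1(\ee^{\rho y}\dd y)$ to $B_1\cap L^\infty$. In the former space, the integrand of $N_2$ has norm at most
\[
C\big(\|w_y\|_{c\ka,L^2}+\eps^{1/2}\|b\|_{c\ka,B_1}+\eps^{1/2}\|\vp\|_{c\ka}\big)\ls R_c .
\]
This proves \eqref{g1}.

By the Biot--Savart law,
\[
\hat W=U_\infty1_{k=0}-\int_0^\infty\ee^{-|k|z}\hat\vp\,\dd z-\alpha\int_0^\infty\ee^{-\alpha y}\hat b\,\dd y .
\]
Using \eqref{sys}, \eqref{beq} and $w_x+v_y=-b_x$, we find
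\begin{equation}\label{Gam}
\begin{aligned}
\hat\Gamma={}&\int_0^\infty\ee^{-|k|z}\big[(w\vp)_x+(\eps v\vp)_z+b_x\vp-\nu n_z\big]^\wedge\dd z\\
&-\alpha\int_0^\infty\ee^{-\alpha y}\big[\om_y-ub_x-v\om+N_1+N_2\big]^\wedge\dd y .
\end{aligned}
\end{equation}
In the first line we integrate by parts in $z$; there is no boundary term. By Cauchy--Schwarz, the norm of this line is at most
\[
C\big(\|(w,\eps v)\vp\|_{c\ka^{1/2},B_0}+\eps^{1/2}E_c+\nu\|n\|_{c\ka^{1/2}}\big)\ls R_c .
\]
In the second line, $\om_y$ contributes at most $2\alpha\|\hat\om\|_{L^\infty}$, and $N_2$ at most $\|\hat N_2\|_{L^\infty}$. For the other terms we keep the factor $\alpha$ and use
\[
\|ub_x+v\om-N_1\|_{c\eps\ka,L^1}\ls E_{c\eps\ka}.
\]
This follows from \eqref{v2}, if in $N_1$ we estimate $\pa_xu_1^O$ in $L^\infty$ and $Ab_x$ in $L^2$.
\end{proof}

We now apply Lemma \ref{energy} to each unknown, with $c=c_f$. We take $Q=P$ for $H,\lambda,\om$, and $Q=P-b\pa_x$ for $\vp,n$. The hypothesis on the coefficients holds by \eqref{low}. Let $\mathcal E=E_{m^{1/2}}$.

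\begin{proposition}\label{rhs}
With suitable choices of $c'$ and $h$, the sum of the five right-hand sides in Lemma \ref{energy} is at most
\[
C\Big((1+\theta)E_{\La^{1/4}}^2+\mathcal E^2+\mathcal ED+D^{3/2}\Big).
\]
\end{proposition}

\begin{proof}
Products are estimated by Lemma \ref{calc}(c) and \eqref{low}. We will use
\[
|\langle F,f\rangle_{c_f}|\le\|F\|_{c_fm^{-1/2},B_f}\,\mathcal E ,
\]
and Agmon's inequality in the form
\begin{equation}\label{agmon}
\|\om\|_{K^{1/2}m^{1/4},L^\infty}\ls(\mathcal ED)^{1/2},\qquad[H]_{L^\infty}\ls D^{1/2},\qquad[\om]_{L^\infty}\ls1+\theta .
\end{equation}

\textbf{The terms $\mathcal R$.} For $f\ne\vp$ take $c'=\La^{1/4}$ and $h=1+y$. As $c_f\ls\La^{1/2}$, Lemma \ref{vel} gives $\mathcal R\ls(1+\theta)E_{\La^{1/4}}$.

For $f=\vp$ take $c'=m^{1/2}$ and $h=1/\eps$, so that $hf_y=n$. By \eqref{v3} and $\eps\bar a\ls m$, we get $\mathcal R\ls\mathcal E$.

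\textbf{The sources for $H$, $\om$ and $n$.} Since $\ka/a\ls m$, we have $\|\lambda_x\|_{m^{-1/2},B_1}\ls\mathcal E$. Next,
\[
\|\eps b\vp_x\|_{c,B_2}\ls\eps^{1/2}\big(\|\vp\|_{c\ka}+\|\om\|_c\big)\ls E_c ,
\]
and this is $O(\mathcal E)$ for $c=K^{1/2}m^{-1/2}$. For $c=m^{-1/2}$, the norm of the source in \eqref{neq} is bounded by
\[
C\big(\|\vp\|_{c\ka}+\|w_z\|_{c,L^2(\dd z)}+\|n\|_c+\|\om\|_{c\ka}+\|w_x\|_{c,L^\infty}\big)\ls E_{c(\ka^{1/2}+\eps\ka)}\ls\mathcal E .
\]

\textbf{The source for $\lambda$.} We claim that
\begin{equation}\label{Fb}
\|\mathcal F\|_{c,B_1}\ls E_{c(1+\mu\ka)}+R_{c\ka}.
\end{equation}
\begin{itemize}
\item For $N_x$ and $u_xb_x$, this follows from \eqref{v2}, \eqref{g1} and \eqref{g2}.
\item For $(1+\alpha)^2\ell_x$, we use \eqref{v2} and $\alpha^2\le\ka q$.
\item For $u\ell_{xx}$ and $v\ell_{xy}$, we use \eqref{v2} and
\[
\|\ell_{xx}\|_{c,B_1}+\|(1+y)\ell_{xy}\|_{c,B_1}\ls\|W_x\|_{c\ka}\ls R_{c\ka}.
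\]
\item The integrand in $\mathcal F$ has norm $O(E_c+R_{c\ka})$ in $L^1+L^\infty$. Here $w_y\chi_x$ is estimated in $L^2$, using $[w_y]_{L^2}\ls\eps^{1/2}$. Its primitive grows at most like $1+y$, and $(1+y)B_2\subset B_1$.
\item The last two terms have norms $O(E_c)$ and $O(\mu E_{c\ka})$.
\end{itemize}
This proves \eqref{Fb}. Now take $c=am^{-1/2}$. By \eqref{Fb}, \eqref{g3}, \eqref{w1}, \eqref{w2} and \eqref{agmon},
\[
\|\mathcal F+\Theta\Gamma_x\|_{c,B_1}\ls\mathcal E+\|\om\|_{\eps a\ka^2m^{-1/2},L^\infty}\ls\mathcal E+(\mathcal ED)^{1/2}.
\]

It remains to treat $2\om_yH+\om b_x\chi$. We split these products as in the proof of Lemma \ref{calc}(c). The part where most derivatives fall on $\om_y$ contributes at most
\[
C\,\|\om_y\|_{a,B_1}[H]_{L^\infty}\|\lambda\|_a\ls D^{3/2}.
\]
The other parts have norm $O((1+\theta)E_c)$ for each moderate $c$. With $c=a\La^{-1/4}$, they contribute $O((1+\theta)E_{\La^{1/4}}^2)$.

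\textbf{The boundary terms.} They vanish except for $\om$. Let $c=\ka^{1/2}m^{-1/4}$. By \eqref{neum}, Lemma \ref{calc}(a), Lemma \ref{gam} and \eqref{w2},
\[
\big\|\om_y|_{y=0}\big\|_{K^{1/2}m^{-1/4}}\ls R_c+\|b\|_{c,L^\infty}+\|\om\|_{c\eps\ka,L^\infty}\ls\mathcal E+(\mathcal ED)^{1/2}.
\]
By \eqref{agmon}, the boundary term is $O(\mathcal E^2+\mathcal ED)$.
\end{proof}

\section{Control of the low norm and final a priori estimate}\label{apriori}

The function $\theta$ involves only the fixed radius $\tau_*$. We may therefore define
\[
\tau(t)=\tau_0\exp\Big(-\beta\int_0^t(1+\theta)\Big).
\]

\begin{proposition}\label{final}
There are $\beta$, $T$ and $C$, independent of small $\nu$, with the following property. If \eqref{boot} holds on $[0,T']$ with $T'\le T$, then on this interval
\[
E_1^2\le2L^2,\qquad\tau\ge\sqrt{\tau_0\tau_1},\qquad\int_0^{T'}(D^2+\theta^2)\,\dd t\le C .
\]
\end{proposition}

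\begin{proof}
Lemma \ref{energy}, Proposition \ref{rhs} and Young's inequality give
\[
\frac{\dd}{\dd t}E_1^2+c_0\beta(1+\theta)E_{\La^{\sigma/2}}^2+\mu E_\ka^2+\tfrac12D^2\le C_1\big(1+(1+\theta)E_{\La^{1/4}}^2+\mathcal E^2\big),
\]
with $C_1$ independent of $\beta$. We apply \eqref{w3} with $\delta=1/C_1$ and recall that $\sigma\ge\frac12$. For $\beta$ large, we obtain
\[
\frac{\dd}{\dd t}E_1^2+\tfrac12D^2\le C_1 .
\]
This gives the bounds on $E_1$ and $D$ when $C_1T\le L^2$.

Next we apply Lemma \ref{heat} to $\om$. Its source $F=-\eps b\vp_x-u\om_x-(v/y)Z\om$ satisfies $[F]_{L^2}\ls1$ by Lemma \ref{vel}. Its boundary datum \eqref{neum} satisfies $[g]\ls1+D$ by Lemma \ref{gam}. Hence $[\om_y]_{L^\infty}$ is bounded in $L^2_t$. The other terms in $\theta$ are $O(D)$.

It follows that $\beta\int_0^{T'}(1+\theta)\le C\beta\sqrt T$. This gives the bound on $\tau$ for small $T$.
\end{proof}

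\section{Existence and convergence}\label{conv}

\textbf{Existence for fixed $\nu$.} Let $\Omega=\om+\eps\vp$. We have $\hat u|_{y=0}=U_\infty1_{k=0}-\int_0^\infty\ee^{-\alpha y}\hat\Omega$. Differentiating in time, we see as in \cite{An,Mae} that the no-slip condition is propagated if and only if
\begin{equation}\label{vbc}
(\pa_y+\alpha)\hat\Omega\big|_{y=0}=-\int_0^\infty\ee^{-\alpha y}\,[u\Omega_x+v\Omega_y]^\wedge\,\dd y .
\end{equation}
With this condition, \eqref{sys} is a semilinear parabolic system. We solve it at a fixed radius $\tau_0'$ slightly larger than $\tau_0$, so that $\tau_0'<\tau_\init$ and $2^{1-\gamma}\tau_0'<\tau_*$.

The linear part controls the full gradient in $L^2_t$. Indeed, the term with $\alpha$ in \eqref{vbc} is absorbed by the trace inequality, because $\eps^2\ll\mu$. The Biot--Savart law gives
\[
\|(u,v)\|_{1,L^\infty}\le C_\nu(\|\om\|_1+\|\vp\|_1).
\]
By Lemma \ref{calc}(c), the nonlinear terms and the right side of \eqref{vbc} are thus locally Lipschitz from the energy space to $L^2_t$. A contraction argument gives a local solution.

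By the same lemma and Gronwall's inequality, this solution continues as long as the low norms of $(\om,\vp)$ are bounded and those of their gradients lie in $L^2_t$. The linear problems for $n$ and $H$ are solved in the same way. Since $\tau_0'>\tau_0$, all the norms used above are finite, and $\theta\in L^2_t$ by Lemma \ref{heat}.

By Proposition \ref{final} and continuity, the solution exists on $[0,T]$ and satisfies \eqref{boot}. By uniqueness for \eqref{NS}, $\bu=\bu[b,\vp]$. This proves the uniform bounds in Theorem \ref{main}.

\medskip
\textbf{The limit.} The uniform bounds and the equations give a subsequence along which $b\to b^0$ and $\vp\to\vp^0$ in $C_tL^2$, in the variables $(x,y)$ and $(x,z)$ respectively. The terms $Ab$ and $N_2$ tend to zero. So $\bu^E=\bu[0,\vp^0]$ solves the Euler equations, and by \eqref{beq} the function $U^P=U^E+b^0$ solves \eqref{Pr}. The limit inherits the low norm bounds, including the one on $[b^0_{yy}]_{L^\infty}$ in $L^2_t$. We add this last norm to $\theta$.

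We now compare the whole family with this limit. Let $\eta=\mu+\delta_\nu$, so that $\eps\ls\eta$. In each step we decrease $T$ and choose new, smaller radii $\tau_*,\tau_1,\tau_0$, independently of $\nu$. The coefficients then have bounded norms, with any fixed number of $X$-derivatives. Lemma \ref{energy} is used with $h=y$ and $c'=1$, so that $\mathcal R\ls\|f\|_{c,B}$. The symbol $O(\cdot)$ refers to Gevrey norms.

\medskip
\textbf{The outer flow.} The difference $d=\vp-\vp^0$ solves
\[
(\pa_t+\bu^E\cdot\nabla)d=-(w-u_1^E)\vp_x-(\eps v-u_2^E)n+\mu\vp_{xx}+\eps n_y .
\]
By \eqref{kern}, $\|(w,\eps v)-\bu^E\|_{1,L^\infty}\ls\|d\|_{1,B_0}+\eps$. Lemma \ref{energy} and Gronwall's inequality give $d=O(\eta)$ in $B_0$. Hence
\begin{equation}\label{outer}
(w,\eps v)-\bu^E=O(\eta)\quad\text{in }L^\infty,\qquad W-U^E=O(\eta).
\end{equation}
The first two terms of \eqref{Gam} differ from $\pa_t\hat U^E$ by $O(\eta)$, and the others are $O(\eps(1+\theta))$. Therefore $\pa_t(W-U^E)=O(\eta(1+\theta))$.

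\medskip
\textbf{The layer.} By \eqref{outer} and the bound on $w_z$, we have $w-U^E=O(\eta(1+y))$ and $N_2=O(\eps)$. So $U^E+b$ solves the equation in \eqref{Pr} up to an error $O(\eta)$ in $B_1$. Set
\[
\bar u=U^E+\tfrac12(b+b^0),\qquad\bar v=-\int_0^y\bar u_x,\qquad\bar\om=\bar u_y,\qquad\bar P=\pa_t+\bar u\pa_x+\bar v\pa_y-\pa_y^2 .
\]
The function $f=b-b^0+(W-U^E)\ee^{-y}$ vanishes at the wall. It satisfies
\[
(\bar P+\bar u_x)f-\bar\om\int_0^yf_x=\mathcal G,\qquad\mathcal G=O(\eta(1+\theta))\quad\text{in }B_1 .
\]

Let $\bar\chi$ solve $(\bar P+\bar u_x)\bar\chi=\int_0^yf_x$, with zero initial and Dirichlet data. Set $\bar H=\bar\chi_y$ and $\bar\lambda=f-\bar\om\bar\chi$. Then $\bar H_y=\bar\lambda=0$ at the wall, and
\[
\bar P\bar H=\bar\lambda_x,\qquad(\bar P+\bar u_x)\bar\lambda=2\bar\om_y\bar H-\bar\chi\,\bar P\bar\om+\mathcal G .
\]
These functions have finite Gevrey norms. For $\bar\chi$ this follows from the proof of Lemma \ref{energy} in $L^2((1+y)^{-2}\dd y)$. For $\bar H$ it then follows from its own equation, in $B_1$ and at a smaller radius.

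The equations for $\om$ and $b^0_y$ show that $\bar P\bar\om$ is bounded in $B_1$. We apply Lemma \ref{energy} in $B_1$, with the weight $1$ for $\bar H$ and $\La^{1/2}$ for $\bar\lambda$. Each coupling term costs at most $C(1+\theta)\La^{1/2}$, and is absorbed for large $\beta$. The initial values are $O(\eta)$, so $\bar H$ and $\bar\lambda$ are $O(\eta)$ on $[0,T]$.

Thus $b-b^0=O(\eta)$ in $B_1$. Its $y$-derivative is bounded in $B_1$, so Agmon's inequality gives $\|b-b^0\|_{L^\infty}\ls\eta^{1/2}$. Together with \eqref{outer}, this proves Theorem \ref{main}. \qed

\section{Optimality of the threshold}\label{opt}

We prove Theorem \ref{sharp}. The rate $\eps^{1/2}k^{3/2}$ is the classical one for long waves on a vortex sheet near a wall (see \cite{DR} for the inviscid theory). We must show that it survives viscosity and the no-slip condition.

By assumption, $\alpha=\eps k\to0$ and $\alpha k\to\infty$. Write
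\[
s=\xi+\mu k^2=k\sqrt\alpha\,\zeta,\qquad|\zeta-1|<\tfrac12,\qquad P=s+\ii kU-\pa_y^2 .
\]
We seek a decaying solution of the Orr--Sommerfeld equation
\begin{equation}\label{OS}
P(\phi''-\alpha^2\phi)=\ii kU''\phi,\qquad\phi(0)=\phi'(0)=0 .
\end{equation}
By Kato's inequality, the Dirichlet and Neumann inverses $P_D^{-1}$ and $P_N^{-1}$ have norm at most $1/\Re s$ on $L^\infty(\R_+)$. For $g\in L^\infty$ define
\begin{gather*}
G=P_D^{-1}g,\qquad H=P_N^{-1}G,\qquad\chi=\int_0^yH,\qquad f=G+\ii kU'\chi,\\
F=\int_0^yf=P\chi,\qquad\phi=F+\alpha\int_0^y\sinh(\alpha(y-y'))F(y')\,\dd y' .
\end{gather*}
Then $\phi(0)=\phi'(0)=0$ and $\phi''-\alpha^2\phi=f'$. Moreover,
\[
Pf-\ii kU'F=g-\ii k(2U''H+U'''\chi),\qquad(Pf-\ii kU'F)'=Pf'-\ii kU''F .
\]
Hence \eqref{OS} holds provided that
\[
g=1+\ii k(2U''H+U'''\chi)+\ii k\int_0^yU''(\phi-F)=:1+\mathcal Kg .
\]
As $U'$ is supported in $[1,2]$, the norm of $\mathcal K$ on $L^\infty$ is bounded by
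\[
C\Big(\frac k{|s|^2}+k\alpha^2\Big(\frac1{|s|}+\frac k{|s|^2}\Big)\Big)\ls\frac1{\alpha k}+\alpha\to0 .
\]
So there is a solution $g=1+o(1)$, holomorphic in $\zeta$.

For $y\ge2$, $g$ equals a constant $g_\infty$. There $f=G$ converges to $g_\infty/(s+\ii k)\ne0$ at the exponential rate $\Re\sqrt{s+\ii k}\gg1$. Thus $\phi\ne0$, and $\phi$ decays if and only if
\[
\mathcal D(\zeta):=\ii k\alpha\int_0^\infty\ee^{-\alpha y}f\,\dd y=0 .
\]
Since $\int_0^\infty|G-g_\infty/(s+\ii k)|\ls1/|s|$ and $|s|\ll k$, we have
\[
\mathcal D(\zeta)=1+o(1)-\zeta^{-2}\int_1^2\ee^{-\alpha y}U'(y)\,s^2\chi(y)\,\dd y .
\]

To find the limit of $s^2\chi$, let $h_\nu\to h$ weakly-$*$ in $L^\infty$, and let $r_\nu=sP^{-1}h_\nu$ with either boundary condition. The functions $r_\nu$ are bounded. On $(0,1)$ we have $r_\nu-r_\nu''/s=h_\nu$, so $r_\nu\to h$ there. On $(1,\infty)$, dividing the equation by $k$ shows that $Ur_\nu\to0$ in distributions. Hence $r_\nu\to1_{(0,1)}h$ weakly-$*$.

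Applying this twice gives $s^2H\to1_{(0,1)}$ weakly-$*$. So $s^2\chi\to1$ boundedly on $[1,2]$, and
\[
\mathcal D(\zeta)\to1-\zeta^{-2}.
\]
The functions $\mathcal D$ are holomorphic and uniformly bounded. By the theorems of Vitali and Hurwitz, they have a zero $\zeta\to1$. This proves the formula for $\xi$.

Finally, assume $\mu/\mu_\gamma\to0$. The number $k_0$ in \eqref{k0} satisfies $\nu^{-1/4}\le k_0\ll\nu^{-1/2}$. Take integers $k=Jk_0$, where $J\to\infty$ sufficiently slowly. Then
\[
\frac{\Re\xi}{k^\sigma}=(1+o(1))J^{3/2-\sigma}-\frac\mu{\mu_\gamma}J^{2-\sigma}\to\infty .
\]
This completes the proof. \qed

\end{document}
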